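\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clip}{\operatorname{clip}}

\begin{document}

\title{The Round Complexity of Noisy Broadcast under Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the noisy broadcast model with erasures, $n$ processors hold one input bit each. In every round each of them broadcasts a bit, and every reception is lost independently with constant probability $p$. Grossman, Haeupler and Mohanty [ICALP'18] showed that everyone can learn the whole input in $O(\log^* n)$ rounds, using $O(n\log^* n)$ broadcasts.

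We show that the optimal number of rounds is $\log^* n\pm O(1)$. Our algorithm attains this with only $O(n)$ broadcasts, which is also optimal, and fails with probability $2^{-n^{\Omega(1)}}$. Our lower bound holds for every constant success probability. It also holds for computing almost any Boolean function with constant advantage. For $b$-bit characters and any $p\le 0.99$, the optimal number of rounds is $\max\{0,\log^* n-\log^*(b/p)\}\pm O(1)$.
\end{abstract}

\section{Introduction}
A message sent over a shared medium may reach some of its listeners and miss others. A basic question is how much this slows down a group of processors that want to pool their data.

El Gamal \cite{EG87} formalized the question as follows. Each of $n$ processors holds a bit, the processors broadcast bits to one another, and every reception is flipped independently with constant probability. Gallager \cite{Gal88} showed that $O(n\log\log n)$ broadcasts are enough to learn all the bits, and Goyal, Kindler and Saks \cite{GKS08} showed that this many are needed.

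Grossman, Haeupler and Mohanty \cite{GHM18} considered the \emph{erasure model}, in which a corrupted reception shows up as a `?' and all processors may speak in each round. Their main theorem is that every processor can learn the input in $O(\log^* n)$ rounds, with failure probability $1/\mathrm{poly}(n)$. They also gave constant-round algorithms for alphabets of polynomial size and, with constant error, for symmetric functions. This leaves two questions for the binary alphabet. Are $O(n)$ broadcasts enough to learn the input? Are $O(1)$ rounds enough? We show that the answers are yes and no, respectively.

\subsection{Our results}
Suppose that inputs and messages are $b$-bit characters and that the erasure probability is $p$. Both $b$ and $p$ may depend on $n$. Our bounds are in terms of
\[
\lambda=\lambda(n,b,p)=\max\{0,\ \log^* n-\log^*(b/p)\}.
\]

In Section \ref{sec:upper} we give a deterministic algorithm with which all processors learn the input in $\lambda+O(\frac1{1-p})$ rounds and $O(\frac n{1-p})$ broadcasts. It fails with probability $2^{-n^{\Omega(1)}}$ and never outputs a wrong value. Processors broadcast sums of inputs along lines of an affine plane, and each such round reduces the probability of missing an input from $\eps$ to $\exp(-\eps^{-\Omega(1)})$. The speaking order is fixed in advance. So for constant $p$, erasures cost only a constant factor in Gallager's sequential setting, where bit flips cost a factor of $\Theta(\log\log n)$.

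In Section \ref{sec:lower} we prove that $\lambda-O(1)$ rounds are necessary for any constant success probability. The round complexity is therefore $\lambda\pm O(1)$ whenever $p$ is bounded away from $1$, and it is $\Theta(\lambda+\frac1{1-p})$ for all $p$. In the setting of \cite{GHM18} it is $\log^* n\pm O(1)$. For fixed $p$, a constant number of rounds suffices if and only if $b$ is at least some fixed iterate of the logarithm of $n$. The constant-round algorithm of \cite{GHM18} needs $b=\Omega(\log n)$.

In Section \ref{sec:boolean} we show that the length of the output is not the source of the difficulty. For almost every Boolean function $f$, it takes $\lambda-O(1)$ rounds before even one designated processor can guess $f(X)$ with probability $0.51$. This argument does not exhibit an explicit $f$. For small error there is an explicit example: Appendix \ref{sec:xor} shows that computing \textsf{XOR} with high probability takes $\lambda-O(1)$ rounds.

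\subsection{Related Work}
The closest work is \cite{GHM18}, from which we take the idea of nested groups whose sizes grow like a tower. To our knowledge, its bound was the best known for the binary erasure model, and no superconstant lower bound on rounds was known there. Sending parities of small groups goes back to \cite{Gal88}. Recovering an erased symbol from a sparse check, and choosing checks from a finite geometry, are standard in coding theory \cite{LMSS01,KLF01}.

Our step for large alphabets is a deterministic variant of the linear coding in \cite[Section 3]{GHM18}. Graham, Ganesh and Piechocki \cite{GGP21} use random linear coding to get a nearly optimal number of rounds in a related model, where the erasure pattern is the same in every round and packets carry headers of $O(\log^2 n)$ bits.

Efremenko, Kol and Saxena \cite{EKS18} learn the input in $O(n)$ steps, even under bit flips, in a different model where processors decide adaptively whether to speak and messages may collide. Later work treats the simulation of interactive protocols \cite{EKPS21}, radio networks with erasures \cite{EKPS23}, and adversarial noise \cite{EKPRS24}.

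The lower bound of \cite{GKS08} is for bit flips and does not hold for erasures. It also does not give a hard Boolean function, as noted in \cite{DKMR15}. We borrow from \cite{GKS08} the idea of reducing to players who see independent noisy copies of the input, and of comparing an input with its neighbors in the cube. We also use Hellinger distance in the manner of \cite{BJKS04}, the entropy argument of \cite{IMR14}, and the fact that a random function is nearly unbiased on every member of a small family of high-entropy sources (see \cite{TV00}). Tradeoffs between rounds and iterated logarithms are known for two-party problems such as sparse set disjointness \cite{ST13}.

\subsection{Notation and conventions}
We write $\log$ for the logarithm to base $2$, and $\log^* y$ for the number of times it must be applied to $y$ to reach a value at most $1$. We assume $n\ge n_0$ for a large absolute constant $n_0$. Constants in $O(\cdot)$ are absolute unless a subscript says otherwise.

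\begin{definition}
In the \emph{erasure model} with parameters $n$, $b\ge1$ and $0<p<1$, processor $i\in[n]$ is given a character $x_i\in\Sigma=\{0,1\}^b$, and $X=x_1\ldots x_n$. In each round, each processor may broadcast one character. This character can depend on its input, on public and private coins, and on what it received in earlier rounds. Independently for each round, sender and other processor, the reception is replaced by `?' with probability $p$.
\end{definition}

When we count broadcasts, the set of speakers in each round is fixed in advance. When we bound rounds from below, we let everyone speak in every round. We identify $\Sigma$ with the field $\F_{2^b}$, so that $\{0,1\}\subseteq\Sigma$.

\section{A $\log^* n+O(1)$ algorithm for computing any function}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For all $b$ and $p$ there is a deterministic algorithm with $\lambda+O(\frac1{1-p})$ rounds and $O(\frac n{1-p})$ broadcasts such that, on every input $X$, all processors output $X$ with probability at least $1-2^{-n^{1/21}}$. A processor that does not output $X$ reports failure.
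\end{theorem}

Let $N$ be the power of two with $n\le N<2n$. Place the processors at distinct positions in $\{0,\ldots,N-1\}$ so that every even position is occupied. In this section we index inputs by position. Empty positions have input $0$, which everyone knows. For a power of two $g\le N$, the \emph{$g$-blocks} are the intervals $\{sg,\ldots,(s+1)g-1\}$.

Fix $X$, so that the erasures are the only randomness. Each processor keeps a table of the inputs it has learned, and we say that it \emph{holds} these inputs. Tables change only by the rules below, and their entries are always correct. A processor always receives its own messages.

The algorithm opens with every processor broadcasting its input $\gamma=\lceil 32/(1-p)\rceil$ times. We say that $j$ \emph{heard} $x_i$ if it holds $x_i$ right after this opening. This fails with probability at most
\[
\eps_0=p^\gamma\le\min\{p,2^{-32}\}.
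\]
We measure progress as follows.

\begin{definition}
The processors are in a \emph{$(g,\eps)$-state} if, for every processor $j$ and position $i$, the event that $j$ holds $x_i$
\begin{enumerate}
\item has probability at least $1-\eps$, and
\item is determined by the erasures, at all receivers, of the messages sent so far from the $g$-block containing $i$.
\end{enumerate}
\end{definition}

The opening produces a $(1,\eps_0)$-state. Our main subroutine improves any such state. One obstacle is that a one-bit message has no room to say ``I do not know''. We therefore reserve $0$ for this meaning and give each value to two senders, at least one of whom can report it with a nonzero character.

\begin{algorithm}[H]
\caption{\textsc{Amplify}$(g,u)$}\label{algo:amplify}
Let $D=u^3$. The following is done in every $gD^2$-block in parallel.
\begin{enumerate}
\item Identify its $D^2$ constituent $g$-blocks with the points of the plane $\F_D^2$, and fix $u^2$ directions in this plane. Each line in one of these directions, together with an offset $s\in[g]$, defines a \emph{check}. The check consists of the $s$th inputs of the $D$ blocks on the line, and its \emph{value} is their sum.
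\item Assign to each check two senders, of types $0$ and $1$. All senders are distinct processors at even positions of the $gD^2$-block.
\item A sender of type $a$ that holds all inputs of its check computes the value $c$ and broadcasts $c+a$. Any other sender broadcasts $0$. Each message is sent $\lceil\frac1{(1-p)u}\rceil$ times.
\item A processor anywhere in the network that receives a nonzero character from a sender learns the value of that check. If it held all but one input of the check before this call, it computes the remaining one.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:amplify}
Let $u\ge4$ be a power of two with $4u^3\eps\le1$ and $gu^6\le N$. Algorithm \ref{algo:amplify} turns a $(g,\eps)$-state into a $(gu^6,2^{-u/8})$-state. It uses at most $1+\frac1{(1-p)u}$ rounds and at most $\frac{8n}{(1-p)u}$ broadcasts.
\end{lemma}

\begin{proof}
A $gu^6$-block has $gu^2D=gu^5$ checks and $gu^6/2\ge 2gu^5$ even positions, so the senders can be assigned. There are $2N/u\le4n/u$ senders in total, which gives the stated costs. Whether a processor holds $x_i$ afterwards depends only on who held which inputs of the $gu^6$-block of $i$, and on the erasures of the new messages from that block. This gives the second condition of a state.

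For the first condition, fix $j$ and $i$. The input $x_i$ lies in $u^2$ checks. For each of them, with value $c$, choose a sender $k$ whose type $a$ satisfies $c+a\ne0$. This choice depends only on $X$. Processor $j$ ends up holding $x_i$ if, for one of these checks, the following three events all occur.
\begin{enumerate}
\item Processor $k$ heard $x_i$. This has probability at least $1-\eps_0\ge\frac12$.
\item Before the call, both $j$ and $k$ held the other $D-1$ inputs of the check. This has probability at least $1-2D\eps\ge\frac12$.
\item Processor $j$ receives a copy of the new message of $k$. This has probability at least $1-e^{-1/u}\ge\frac1{2u}$.
\end{enumerate}
The first event depends on the opening messages from $i$ to $k$. The second depends on messages sent before the call from the $g$-blocks of the line other than the block of $i$. The third depends on new messages from $k$ to $j$. Different checks have different senders, and two lines through the block of $i$ share no other block. So the $3u^2$ events depend on pairwise disjoint sets of erasures and are mutually independent. The failure probability is at most $(1-\frac1{8u})^{u^2}\le2^{-u/8}$.
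\end{proof}

When $b$ is large, the next subroutine replaces about the first $\log^* b$ calls to \textsc{Amplify}.

\begin{algorithm}[H]
\caption{\textsc{Mix}$(g)$}\label{algo:mix}
Let $\alpha\in\F_{2^b}$ have degree $b$ over $\F_2$. The following is done in every $g$-block, whose positions we number $0,\ldots,g-1$.
\begin{enumerate}
\item Each processor at an even position $k$ broadcasts the set $S_k$ of positions in the block whose inputs it heard, and then the sum $\sum_{i\in S_k}\alpha^{2^{kg+i}}x_i$. Each of these two characters is sent $\gamma$ times.
\item Each processor in the network takes the pairs it received as linear equations in the inputs of the block that it did not hear. If the solution is unique, it adds the solution to its table.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:mix}
Let $g$ be a power of two with $4\le g\le N$ and $2^{g^2}\le b$. When run after the opening, Algorithm \ref{algo:mix} produces a $(g,\min\{\eps_0,2^{-g}\})$-state in $2\gamma$ rounds.
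\end{lemma}

\begin{proof}
The set $S_k$ fits in one character because $g\le b$, and the second condition of a state is clear. Fix a processor $j$ and a block. Call a sender $k$ \emph{useful for $i$} if $i\in S_k$ and $j$ receives both characters of $k$. For fixed $i$, the $g/2$ senders fail to be useful independently, each with probability at most $3\eps_0\le2^{-30}$. Hence, except with probability
\[
2^g\eps_0^{g/4}+g\,2^{g/2}2^{-30g/4}\le(g+1)2^{-7g}\le2^{-g},
\]
processor $j$ has at most $g/4$ unknowns and each unknown has at least $g/4$ useful senders.

In that case, greedily match the unknowns to distinct useful senders, and consider the square system given by those senders. Its determinant is a sum of terms $\alpha^e$, one for each perfect matching in the support of the matrix. Here $e$ is the sum of $2^{kg+i}$ over the matched pairs $(k,i)$. These exponents are distinct and less than $2^{g^2}\le b$, and there is at least one term. Since $\alpha$ has degree $b$, the determinant is nonzero.
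\end{proof}

\begin{algorithm}[H]
\caption{\textsc{LearnAll}$(x_1,\ldots,x_n)$}\label{algo:main}
Let $U$ be the largest power of two that is at most $n^{1/20}$.
\begin{enumerate}
\item Every processor broadcasts its input $\gamma$ times. Set $g=1$ and $\eps=\eps_0$.
\item If $b\ge2^{16}$, let $g$ be the largest power of two that is at most $\min\{U,\sqrt{\log b}\}$, run \textsc{Mix}$(g)$, and set $\eps=\min\{\eps_0,2^{-g}\}$.
\item Let $u_1$ be the largest power of two that is at most $\min\{U,(4\eps)^{-1/3}\}$. Define $u_{t+1}=\min\{U,2^{u_t/32}\}$, and let $m$ be the first index with $u_m=U$.
\item For $t=1,\ldots,m$, run \textsc{Amplify}$(g,u_t)$ and replace $g$ by $gu_t^6$.
\item Each processor outputs its table if the table is full, and reports failure otherwise.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We first check that Lemma \ref{lem:amplify} applies to every call in Algorithm \ref{algo:main}. Since $\eps\le2^{-32}$, we have $u_1\ge2^{10}$. All the $u_t$ are powers of two, and $2^{u/32}\ge u^2$ for $u\ge2^{10}$. So the sequence increases strictly until it reaches $U$, and $u_1\cdots u_{m-1}\le U^2$. The block size therefore never exceeds $U\cdot(U^3)^6\le N$. The condition $4u^3\eps\le1$ holds in the first call by the choice of $u_1$. It holds in later calls because $4u_{t+1}^32^{-u_t/8}\le2^{2-u_t/32}\le1$.

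After the last call, a union bound shows that all tables are full except with probability $n^22^{-U/8}\le2^{-n^{1/21}}$. Since $\sum_t1/u_t\le1$, the algorithm uses $m+O(\frac1{1-p})$ rounds and $O(\frac n{1-p})$ broadcasts.

It remains to bound $m$. Whenever $u_{t+1}<U$ we have $u_{t+1}/64\ge2^{u_t/64}$. Hence $m\le\log^* n-\log^* u_1+O(1)$. By $\eps_0\le p$ and the choice of $g$ in Step 2,
\[
\log^* u_1\ge\min\bigl\{\log^* n,\ \max\{\log^*(1/p),\log^* b\}\bigr\}-O(1).
\]
The inner maximum is at least $\log^*(b/p)-O(1)$, so $m\le\lambda+O(1)$.
\end{proof}

\section{A $\log^* n-O(1)$ lower bound for learning the input}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $\eta>0$ there is a constant $C$ such that the following holds for all $n$, $b$ and $p$. If an algorithm has at most $\lambda-C$ rounds and $X$ is uniform in $\{0,1\}^n$, then the probability that all processors output $X$ is at most $\eta$.
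\end{theorem}

The hypothesis forces $\log^* n\ge C$, so we may take $n$ large in terms of $\eta$. By averaging over the coins, we may also assume that the algorithm is deterministic.

We track the coordinates $i$ for which flipping $x_i$ would leave the conversation so far plausible. A short message can say little about most of its sender's erasures. So for most of these coordinates, the next round looks much as it would if $x_i$ had been erased everywhere, and this is true for both values of $x_i$. We deduce that if a $1/L$ fraction of the coordinates are in doubt before a round, then a $2^{-\mathrm{poly}(L)}$ fraction are in doubt after it.

\paragraph{Passing to a blackboard.}
Consider an $r$-round algorithm. The \emph{sample} of player $k$ is an array $Y_k=(Y_{k,i,t})_{i\in[n],t\in[r]}$. Its entry $Y_{k,i,t}$ is `?' if the message from $i$ to $k$ in round $t$ is erased, and is $x_i$ otherwise. For $i=k$ we use independent dummy erasures of probability $p$. Given $X$, the samples are independent.

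In round $t$, player $k$ writes two characters $M_{k,t}(0)$ and $M_{k,t}(1)$ on a noiseless public board. Here $M_{k,t}(c)$ is what processor $k$ would send if its input were $c$ and its receptions from the others were the actual ones. The actual message is $M_{k,t}(x_k)$. An unerased reception from $i$ in round $s$ equals $M_{i,s}(Y_{k,i,s})$. So player $k$ can compute its entry from its sample and the earlier rounds of the board alone.

Let $\Pi_t$ be the board after $t$ rounds, and let $\Pi=\Pi_r$. We read the board as a string of bits, ordered by round and then by player. For a prefix $v$, let $A_k(v)$ be the set of samples on which player $k$ writes each of its bits in $v$, given the part of $v$ before that bit. For $z\in\{0,1,?\}^n$, let $a_k(v,z)$ be the probability that a sample of $z$ lies in $A_k(v)$, where a coordinate with $z_i={?}$ is always erased. By independence,
\[
P_x(v):=\Pr[\Pi\text{ begins with }v\mid X=x]=\prod_k a_k(v,x).
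\]
Let $x^i$ be $x$ with bit $i$ flipped, and let $x^{i?}$ be $x$ with bit $i$ replaced by `?'. For a $t$-round board $\pi$ with $P_x(\pi)>0$, define
\[
\rho_{k,i}=\frac{a_k(\pi,x^{i?})}{a_k(\pi,x)},\qquad
\sigma_{k,i}=\frac{a_k(\pi,x^{i})}{a_k(\pi,x)},\qquad
W_k=\sum_i\bigl(1-\sqrt{\rho_{k,i}}\bigr)^2.
\]
These are all functions of $(x,\pi)$.

\begin{lemma}\label{lem:influence}
Fix $x$, $k$ and $t\ge1$, and take expectations given $X=x$.
\begin{enumerate}
\item[(a)] For every $t$-round board $\pi$ and every $i$, both $a_k(\pi,x)$ and $a_k(\pi,x^i)$ are at least $p^ta_k(\pi,x^{i?})$. In particular, $\rho_{k,i}\le p^{-t}$ and $\sigma_{k,i}\ge p^t\rho_{k,i}$.
\item[(b)] If $v$ is the prefix of $\Pi_t$ of some fixed length, then $\E[1/a_k(v,x)]\le2^{2bt}$.
\item[(c)] $\E[W_k(x,\Pi_t)^2]\le(4b/p)^{2t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_i$ indicate that $Y_{k,i,1},\ldots,Y_{k,i,t}$ are all erased. The $Z_i$ are independent with mean $q=p^t$. Membership in $A_k(\pi)$ does not depend on entries from later rounds, so $a_k(\pi,x^{i?})=\Pr[Y_k\in A_k(\pi)\mid Z_i=1]$ under either $x$ or $x^i$. This gives (a).

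For (b), fix the samples of the other players. The prefix $v$ is then determined by the bits that $k$ writes, so it takes at most $2^{2bt}$ values. Each possible value $v$ occurs exactly when $Y_k\in A_k(v)$, and so contributes $1$ to the expectation.

For (c), let $a=a_k(\pi,x)$. Conditioning on $Y_k\in A_k(\pi)$ multiplies probabilities by at most $1/a$. So the conditional law of $(Z_i)_i$ has relative entropy at most $\ln(1/a)$ with respect to the original law. Under the conditional law, $Z_i$ has mean $q\rho_{k,i}$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Also, $D(\mu\|\mu')\ge\|\sqrt\mu-\sqrt{\mu'}\|_2^2$ for any two distributions. Therefore
\[
\ln(1/a)\ge\sum_i\bigl(\sqrt{q\rho_{k,i}}-\sqrt q\bigr)^2=qW_k.
\]
By (b) and Markov's inequality, $\Pr[\ln(1/a_k(\Pi_t,x))\ge2bt+y]\le e^{-y}$ for all $y\ge0$. So this logarithm has second moment at most $(2bt+2)^2\le(4b)^{2t}$.
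\end{proof}

\begin{definition}
Coordinate $i$ is \emph{$L$-hidden} at $(x,\pi)$ if
\[
\rho_{k,i}\ge1/L\ \text{ for all }k,\qquad
\sigma_{k,i}\le L\ \text{ for all }k,\qquad
\frac{P_{x^i}(\pi)}{P_x(\pi)}=\prod_k\sigma_{k,i}\ge1/L.
\]
The pair $(x,\pi)$ is \emph{$L$-ambiguous} if at least $n/L$ coordinates are $L$-hidden.
\end{definition}

The third condition is the one we want in the end. The first two keep a single player from destroying it with certainty in the next round.

\begin{lemma}\label{lem:step}
Let $0\le t<r$, $L\ge\max\{256,(4b/p)^{t+1}\}$ and $L'=2^{L^7}\le n$. The probability that $(X,\Pi_t)$ is $L$-ambiguous and $(X,\Pi_{t+1})$ is not $L'$-ambiguous is at most $5/L$.
\end{lemma}

\begin{proof}
We write $\rho,\sigma$ for values after round $t$, and $\rho',\sigma',W'$ for values after round $t+1$. ``Hidden'' means $L$-hidden after round $t$. By Lemma \ref{lem:influence}, we have $\rho'_{k,i}\le L$, $\sigma'_{k,i}\ge\rho'_{k,i}/L$ and $\E[(W'_k)^2]\le L^2$.

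\textbf{Step 1: Many hidden coordinates receive little attention.} Define
\[
w_i(x,\pi)=\sum_k\E\Bigl[\bigl(1-\sqrt{\rho'_{k,i}}\bigr)^2\Bigm|X=x,\ \Pi_t=\pi\Bigr].
\]
Then $\E\sum_iw_i(X,\Pi_t)=\sum_k\E W'_k\le nL$. A hidden $i$ satisfies $P_x(\pi)\le LP_{x^i}(\pi)$, and $x\mapsto x^i$ is a bijection. Hence
\[
\E\sum_{i\text{ hidden}}w_i(X^i,\Pi_t)\le L\sum_{i,x,\pi}2^{-n}P_{x^i}(\pi)\,w_i(x^i,\pi)\le nL^2.
\]
By Markov's inequality, except with probability $3/L$ the value $(x,\pi)$ of $(X,\Pi_t)$ satisfies
\begin{equation}\label{eq:typical}
\sum_{i\text{ hidden}}\bigl(w_i(x,\pi)+w_i(x^i,\pi)\bigr)\le nL^3
\quad\text{and}\quad
\sum_k\E[(W'_k)^2\mid x,\pi]\le nL^3.
\end{equation}
For the rest of the proof, condition on an $L$-ambiguous pair $(x,\pi)$ satisfying \eqref{eq:typical}. Let $G$ be the set of hidden $i$ with $w_i(x,\pi)+w_i(x^i,\pi)\le2L^4$. Then $|G|\ge n/(2L)$.

\textbf{Step 2: Comparing $x$ with $x^i$.} Let $\mu_k^z$ be the law of the next entry of player $k$ when its sample is drawn from $z$ and conditioned to lie in $A_k(\pi)$. The actual new entries $M_1,\ldots,M_n$ are independent with laws $\mu_k^x$. For $i\in G$, the laws $\mu_k^{x^{i?}}$ and $\mu_k^{x^i}$ are well defined, and
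\[
\rho'_{k,i}=\rho_{k,i}\frac{\mu_k^{x^{i?}}(M_k)}{\mu_k^x(M_k)},\qquad
\sigma'_{k,i}=\sigma_{k,i}\frac{\mu_k^{x^{i}}(M_k)}{\mu_k^x(M_k)}.
\]
By Lemma \ref{lem:influence}(a), the support of $\mu_k^{x^{i?}}$ lies inside the supports of the other two laws. In particular $\E\rho'_{k,i}=\rho_{k,i}$. For the nonnegative unit vectors $y=(\mu_k^x)^{1/2}$ and $y_?=(\mu_k^{x^{i?}})^{1/2}$, we also get
\[
\E\bigl(1-\sqrt{\rho'_{k,i}}\bigr)^2=\|y-\sqrt{\rho_{k,i}}\,y_?\|_2^2
\ge1-\langle y,y_?\rangle^2\ge1-\langle y,y_?\rangle=\tfrac12\|y-y_?\|_2^2.
\]
The same calculation applies at $(x^i,\pi)$, with the same vector $y_?$. Let $h_{k,i}=\|(\mu_k^x)^{1/2}-(\mu_k^{x^i})^{1/2}\|_2^2$. The triangle inequality through $y_?$ gives
\begin{equation}\label{eq:hellinger}
\sum_kh_{k,i}\le4\bigl(w_i(x,\pi)+w_i(x^i,\pi)\bigr)\le8L^4\qquad\text{for }i\in G.
\end{equation}

\textbf{Step 3: Many coordinates survive.} Say that player $k$ \emph{exposes} $i\in G$ if $\rho'_{k,i}<1/(2L)$, and that $i$ \emph{survives} if no player exposes it. Exposure implies $(1-\sqrt{\rho'_{k,i}})^2\ge1/4$. So player $k$ exposes at most $4W'_k$ coordinates, and the exposure probabilities $e_{k,i}$ satisfy $\sum_ke_{k,i}\le4w_i(x,\pi)\le8L^4$.

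Since $\E\rho'_{k,i}\ge1/L$ and $\rho'_{k,i}\le L$, we have $1-e_{k,i}\ge1/(2L^2)$. Thus $i$ survives with probability
\[
\prod_k(1-e_{k,i})\ge\exp\Bigl(-\sum_k\frac{e_{k,i}}{1-e_{k,i}}\Bigr)\ge\exp(-16L^6)=:s.
\]
The number $S$ of survivors therefore has mean at least $sn/(2L)$.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} says that if $S$ is a function of independent variables $M_1,\ldots,M_n$, and $S_k$ is any function of the variables other than $M_k$, then $\operatorname{Var}S\le\sum_k\E(S-S_k)^2$. Let $S_k$ count the coordinates of $G$ exposed by no player other than $k$. Then $0\le S_k-S\le4W'_k$, so $\operatorname{Var}S\le16nL^3$ by \eqref{eq:typical}. Since $L\ge256$, we have $n\ge L'\ge Ls^{-6}$. Chebyshev's inequality now gives
\[
\Pr\Bigl[S<\frac{sn}{4L}\Bigr]\le\frac{256L^5}{s^2n}\le\frac1L.
\]

\textbf{Step 4: Most survivors stay hidden.} Fix $i\in G$ and let $\xi_k=(\sigma'_{k,i}/\sigma_{k,i})^{1/2}$, which is a function of $M_k$. We have $\E\xi_k=1-h_{k,i}/2$ and $\E(1-\xi_k)^2\le h_{k,i}$. If $k$ does not expose $i$, then $\sigma'_{k,i}\ge1/(2L^2)$ and $\sigma_{k,i}\le L$, so $\xi_k\ge L^{-2}$.

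Let $\zeta_k=0$ if $k$ exposes $i$, and $\zeta_k=1/\xi_k$ otherwise. Then
\[
\zeta_k\le2-\xi_k+L^2(1-\xi_k)^2.
\]
Indeed, the right side is always positive, and $1/\xi=2-\xi+(1-\xi)^2/\xi$. It follows that $\E\zeta_k\le\exp(2L^2h_{k,i})$. By independence and \eqref{eq:hellinger}, $\E\prod_k\zeta_k\le1/s$. Markov's inequality gives the two bounds
\[
\Pr\Bigl[i\text{ survives and }\prod_k\xi_k<s^3\Bigr]\le s^2,
\qquad
\Pr\bigl[\max_k\xi_k>s^{-3}\bigr]\le4s^6\sum_kh_{k,i}\le s^2.
\]
So, except with probability $1/L$, at most $2Ls^2n$ coordinates of $G$ suffer one of these two events.

Together with Step 3, this shows that except with conditional probability $2/L$, at least $sn/(4L)-2Ls^2n\ge sn/(8L)\ge n/L'$ survivors suffer neither event. Each of them has $\rho'_{k,i}\ge1/(2L)$ and $\sigma'_{k,i}\le Ls^{-6}$ for all $k$, as well as $\prod_k\sigma'_{k,i}\ge s^6/L$. Hence each is $L'$-hidden. Adding the $3/L$ from Step 1 completes the proof.
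\end{proof}

All of our lower bounds in terms of $\lambda$ come from the following proposition.

\begin{proposition}\label{prop:ambiguous}
For every $\eta>0$ there is a constant $C$ such that the following holds with $L=\log\log n$. If $r\le\lambda-C$, then $(4b/p)^r\le L$, and $(X,\Pi_r)$ is $L$-ambiguous with probability at least $1-\eta$.
\end{proposition}

\begin{proof}
Let $L_0=\max\{256,4b/p,10/\eta\}$ and $L_{t+1}=2^{L_t^7}$, so that $L_t\ge L_0^{t+1}$. Since $L_{t+1}^8\le2^{L_t^8}$, we have
\[
\log^* L_r\le r+\log^*(L_0^8)\le r+\log^*(b/p)+O_\eta(1).
\]
For large $C$ this is at most $\log^* n-3$, and so $L_r\le\log\log n$. On the empty board every coordinate is $1$-hidden. By Lemma \ref{lem:step}, the pair $(X,\Pi_r)$ is $L_r$-ambiguous, and hence $L$-ambiguous, except with probability $\sum_t5/L_t\le10/L_0\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Add a final round in which each processor $k<n$ broadcasts its guess for $x_{k+1}$, and let $r$ be the new number of rounds. If all outputs are correct, then $x_{k+1}=M_{k,r}(x_k)$ for every $k<n$. In that case $X$ is one of at most two strings determined by $\Pi$.

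If $(x,\pi)$ is $L$-ambiguous, then $\sum_iP_{x^i}(\pi)\ge(n/L^2)P_x(\pi)$, so $\Pr[X=x\mid\Pi=\pi]\le L^2/n$. Proposition \ref{prop:ambiguous}, applied with $\eta/2$, bounds the success probability by $\eta/2+2L^2/n\le\eta$.
\end{proof}

The terms involving $\frac1{1-p}$ in Theorem \ref{thm:upper} are needed for a standard counting reason (compare \cite[Section 3]{GGP21}).

\begin{proposition}\label{prop:count}
If $X$ is uniform in $\Sigma^n$ and there are at most $\frac n{2(1-p)}$ broadcasts, then processor $1$ outputs $X$ with probability $2^{-\Omega(n)}$.
\end{proposition}

\begin{proof}
By the Chernoff bound, processor $1$ receives at most $3n/4$ characters except with probability $2^{-\Omega(n)}$. For any such erasure pattern and any fixed coins, its view takes at most $|\Sigma|^{1+3n/4}$ values. So it is correct on at most that many inputs.
\end{proof}

In particular, at least $\frac1{2(1-p)}$ rounds are needed. The bound in \cite{GHM18}, which is stated with a factor $\log\frac1{1-p}$, should therefore be read with $p$ fixed. Combining Theorems \ref{thm:upper} and \ref{thm:lower} with Proposition \ref{prop:count} gives the following.

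\begin{corollary}
Suppose all processors must learn every input with probability at least $2/3$. The optimal number of broadcasts is $\Theta(\frac n{1-p})$, and the optimal number of rounds is $\Theta(\lambda+\frac1{1-p})$. For $p\le0.99$, the optimal number of rounds is $\lambda\pm O(1)$. For $b=1$ and any fixed $p$, it is $\log^* n\pm O_p(1)$.
\end{corollary}

\section{A $\log^* n-O(1)$ lower bound for Boolean functions}\label{sec:boolean}

\begin{theorem}\label{thm:boolean}
For every $\eta>0$ there is a constant $C$ such that all but a $2^{-n}$ fraction of the functions $f:\{0,1\}^n\to\{0,1\}$ have the following property. For all $b$ and $p$, in any algorithm with at most $\lambda-C$ rounds, processor $1$ outputs $f(X)$ with probability at most $\frac12+\eta$ when $X$ is uniform in $\{0,1\}^n$.
\end{theorem}

We cannot take a union bound over algorithms, since there are more algorithms than functions. Instead we reveal most of the input. We show that the posterior distribution of the rest has high entropy, and is close to a distribution with a short description. We then take a union bound over descriptions.

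As before, assume the algorithm is deterministic. Add a round in which processor $1$ broadcasts its output, so that the output is a function of $\Pi$ and $x_1$. Let $r\ge1$ be the new number of rounds, and apply Proposition \ref{prop:ambiguous} with $\eta/2$. Throughout this section $L=\log\log n$, so $2br\le L$ and $p^r\ge1/L$. All $o(1)$ terms depend only on $n$.

Independently of everything else, form $T\subseteq\{2,\ldots,n\}$ by including each element independently with probability $n^{-3/4}$. Let
\[
V=(T,\ X_{[n]\setminus T},\ \Pi)\qquad\text{and}\qquad H=n^{\log n}.
\]
The output of processor $1$ is a function of $V$.

\begin{lemma}\label{lem:list}
If $\Lambda(V)$ is a set of at most $H$ strings determined by $V$, then $\Pr[X\in\Lambda(V)]\le\eta/2+o(1)$.
\end{lemma}

\begin{proof}
The law $\nu$ of $X$ given $V$ is proportional to $P_x(\Pi)$ on the subcube specified by $V$. Call $x$ \emph{spread} if at least $n^{1/5}$ of its neighbors $y$ satisfy $\nu(y)\ge\nu(x)/L$. If $(X,\Pi)$ is $L$-ambiguous, then by the Chernoff bound $T$ contains at least $n^{1/5}$ hidden coordinates with probability $1-o(1)$. So $X$ is spread with probability at least $1-\eta/2-o(1)$. It suffices to show that, for each value of $V$, the spread points of $\Lambda(V)$ have mass $o(1)$.

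The points of $\Lambda(V)$ with $\nu(x)<H^{-2}$ have total mass at most $1/H$. For the others, let $Q=\{y:\nu(y)\ge H^{-2}/L\}$, so that $|Q|\le LH^2$. A nonempty subgraph of the cube with minimum degree $\delta$ has at least $2^\delta$ vertices, as one sees by splitting along a nonconstant coordinate and inducting. So we can delete the points of $Q$ one at a time, each having at most $\log|Q|$ remaining neighbors when it is deleted. Charging each edge to the endpoint deleted first gives
\[
\sum_{\text{edges }\{x,y\}\subseteq Q}\min\{\nu(x),\nu(y)\}\le\log|Q|.
\]
A spread point with $\nu(x)\ge H^{-2}$ meets at least $n^{1/5}$ of these edges that each contribute at least $\nu(x)/L$. Hence such points have total mass at most $2Ln^{-1/5}\log|Q|=o(1)$.
\end{proof}

Call a multilinear polynomial \emph{short} if it has degree at most $15$ and its coefficients are multiples of $n^{-20}$ in $[-n^{20},n^{20}]$. For a set $A$ of samples, let $a(A,x)$ be the probability that a sample of $x$ lies in $A$.

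\begin{lemma}\label{lem:poly}
To each triple $(A,T,x_{[n]\setminus T})$ one can assign a short polynomial $\varphi$ in the variables $x_T$ so that, for every fixed $A$ and $x$,
\[
\E_T\,|a(A,x)-\varphi(x_T)|\le n^{-3}.
\]
\end{lemma}

\begin{proof}
Let $q=p^r$. Let $\omega_i$ indicate that at least one of the $r$ copies of $x_i$ in the sample is unerased, so that $\E\omega_i=1-q$. Let $F(\omega)\in[0,1]$ be the conditional probability of $A$ given $\omega$. For $\theta\in[0,1]$, let $\Phi(\theta)$ be the expectation of $F$ when the mean of $\omega_i$ is changed to $\theta(1-q)$ for each $i\in T$. Then $\Phi(1)=a(A,x)$, and
\[
\Phi(\theta)=\sum_{R\subseteq T}\bigl(\theta(1-q)\bigr)^{|R|}\bigl(1-\theta(1-q)\bigr)^{|T|-|R|}F_R.
\]
Here $F_R\in[0,1]$ is the probability of $A$ given that $\{i\in T:\omega_i=1\}=R$. It depends on $x_T$ only through $x_R$. So the coefficient of $\theta^j$ in $\Phi$ is a polynomial of degree at most $j$ in $x_T$, and its absolute value on the cube is at most $2^j\binom{|T|}j$.

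Let $\varphi_0$ be the sum of the coefficients of $\theta^0,\ldots,\theta^{15}$. Its values on the cube are $O(n^{15})$ in absolute value, and by M\"obius inversion so are its coefficients. Rounding them gives a short polynomial $\varphi$ with $|\varphi-\varphi_0|=O(n^{-5})$ on the cube.

To bound $|\Phi(1)-\varphi_0|$, expand $F$ in the orthonormal basis $\prod_{i\in S}\frac{\omega_i-(1-q)}{\sqrt{q(1-q)}}$, for $S\subseteq[n]$. The coefficients $\widehat F(S)$ do not depend on $T$. With $\kappa=\sqrt{(1-q)/q}\le\sqrt L$, we get
\[
\Phi(\theta)=\sum_{S\subseteq T}\widehat F(S)\bigl(\kappa(\theta-1)\bigr)^{|S|},
\qquad\text{so}\qquad
|\Phi(1)-\varphi_0(x_T)|\le\sum_{S\subseteq T,\ |S|\ge16}|\widehat F(S)|(2\kappa)^{|S|}.
\]
By Parseval and Cauchy--Schwarz, $\sum_{|S|=j}|\widehat F(S)|\le n^{j/2}$. Also $\Pr[S\subseteq T]\le n^{-3|S|/4}$. The expected error is thus at most $\sum_{j\ge16}(2\kappa n^{-1/4})^j+O(n^{-5})\le n^{-3}$.
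\end{proof}

Let $\clip(y)$ be the point of $[0,1]$ nearest to $y$, and read a fraction with denominator $0$ as $0$. Call a distribution on $\{0,1\}^n$ \emph{simple} if it is supported on a subcube and is proportional there to a product of at most $n^2$ factors. Each factor must have the form $\clip(\varphi'/\varphi)$ or $1-\clip(\varphi'/\varphi)$, with $\varphi$ and $\varphi'$ short. The family of simple distributions depends only on $n$, and it has $2^{n^{O(1)}}$ members.

\begin{lemma}\label{lem:simple}
There is a random variable $\widetilde V=(T,X_{[n]\setminus T},\widetilde\Pi)$ such that $(X,\widetilde V)$ is within total variation distance $o(1)$ of $(X,V)$, and the law of $X$ given $\widetilde V$ is always simple.
\end{lemma}

\begin{proof}
Suppose $X=x$, the board so far is $v$, and player $k$ writes next. The next bit is $1$ with probability $a'/a$, where $a=a_k(v,x)$ and $a'=a_k(v1,x)$. Let $\varphi$ and $\varphi'$ be the polynomials that Lemma \ref{lem:poly} assigns to $A_k(v)$ and $A_k(v1)$. Generate $\widetilde\Pi$ bit by bit, using the probability $\clip(\varphi'(x_T)/\varphi(x_T))$ in place of $a'/a$. The board has $2brn\le n^2$ bits, and all the polynomials used are determined by $\widetilde V$. By Bayes' rule, the law of $X$ given $\widetilde V$ is simple.

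Next, we have
\[
\Bigl|\clip\Bigl(\frac{\varphi'}{\varphi}\Bigr)-\frac{a'}a\Bigr|\le\frac{2\bigl(|\varphi-a|+|\varphi'-a'|\bigr)}a.
\]
This is trivial if $|\varphi-a|\ge a/2$. Otherwise it follows from $\varphi>a/2$ and $0\le a'\le a$. Couple the two boards bit by bit. The probability that they first differ at a given bit is at most the expectation of the right side, with $v$ drawn from the true board. The set $T$ is independent of $(X,\Pi)$, so Lemmas \ref{lem:poly} and \ref{lem:influence}(b) bound this expectation by $4n^{-3}2^{2br}\le4n^{-3}\log n$. The sum over all bits is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boolean}]
For a fixed distribution $\nu$ and a uniformly random $f$, Hoeffding's inequality shows that
\begin{equation}\label{eq:balanced}
\Bigl|\sum_{x:\ \nu(x)\le1/H}\nu(x)(-1)^{f(x)}\Bigr|\le\frac1n
\end{equation}
except with probability $2\exp(-H/(2n^2))$. Since $H$ is superpolynomial in $n$, all but a $2^{-n}$ fraction of the functions $f$ satisfy \eqref{eq:balanced} for every simple $\nu$. Fix such an $f$, and then any algorithm as in the theorem.

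Let $\nu$ be the law of $X$ given $\widetilde V$, and let $\Lambda(\widetilde V)=\{x:\nu(x)>1/H\}$. Take $\Lambda$ to be empty on values that $\widetilde V$ never takes. By \eqref{eq:balanced}, any guess for $f(X)$ computed from $\widetilde V$ is correct with probability at most
\[
\frac12+\frac1{2n}+\Pr[X\in\Lambda(\widetilde V)].
\]
By Lemmas \ref{lem:list} and \ref{lem:simple}, the last term is at most $\eta/2+o(1)$. By Lemma \ref{lem:simple} again, any guess computed from $V$ is correct with probability at most $\frac12+\frac\eta2+o(1)\le\frac12+\eta$.
\end{proof}

\appendix
\section{A lower bound for computing \textsf{XOR} with high probability}\label{sec:xor}

The constant-round algorithm of \cite{GHM18} for symmetric functions has constant error probability. We show that no constant-round algorithm can make this error polynomially small when $b$ and $p$ are fixed.

\begin{theorem}
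There is an absolute constant $C$ such that, in any algorithm with at most $\lambda-C$ rounds, processor $1$ fails to output the \textsf{XOR} of a uniform $X\in\{0,1\}^n$ with probability at least $\frac1{8(\log\log n)^2}$.
\end{theorem}

\begin{proof}
Fix the coins and add a round, so that the output is a function of $\Pi$ and $x_1$. Apply Proposition \ref{prop:ambiguous} with $\eta=1/2$. Let $J(x,\pi)=2^{-n}P_x(\pi)$, and let $\delta$ be the error probability. For each board $\pi$ and each edge $\{x,x^i\}$ with $i\ne1$, the output is wrong at one of the two endpoints. Every point lies on $n$ edges, so
\[
n\delta\ge\sum_\pi\ \sum_{\{x,x^i\},\ i\ne1}\min\{J(x,\pi),J(x^i,\pi)\}
\ge\frac12\sum_{(x,\pi)\ L\text{-ambiguous}}\Bigl(\frac nL-1\Bigr)\frac{J(x,\pi)}L
\ge\frac n{8L^2},
\]
where $L=\log\log n$.
\end{proof}

\end{document}
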